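# A short proof of look-ahead and inspection removal for uniform-copying tree transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maneth and Seidl proved that it is decidable whether a uniform-copying (or linear) deterministic top-down tree transducer with look-ahead is equivalent to one without look-ahead, either with or without inspection of the domain. In particular, this is decidable for deterministic bottom-up transducers. We prove all cases at once by a single pumping argument, which bounds the size of a smallest equivalent transducer.

## 1. Introduction

**Known results.** Choffrut [1] solved look-ahead removal for string transducers. Engelfriet, Maneth and Seidl [2] solved it for total, ultralinear, bounded erasing top-down tree transducers. The theorem treated here is due to Maneth and Seidl [3, Theorems 2 and 4, Corollary 3]. Maneth, Seidl and Vu [4] extended its linear case to arbitrary top-down transducers with look-ahead, using the results of [3]. I know of no proof of the theorem other than that of [3].

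That proof has three stages:

1. a dedicated canonical earliest normal form;
2. a subset construction removing look-ahead, whose termination rests on three properties (synchronizing, twinning and erasing);
3. an abstract interpretation of "inspection needs", followed by a buffer construction with its own termination proof.

**What is new.** We give a different and much shorter proof. It uses no normal form, no synchronizing or erasing property, and no abstract interpretation, and it removes look-ahead and inspection in one step.

We assume that an equivalent transducer exists. After reading a context, we output as much as possible, subject to the rest of the task remaining solvable. Lemma 6 shows that every state arising in this way already arises after a short context. This leaves finitely many candidates to test.

The price is efficiency, since our algorithm is an exhaustive search. We do not reprove the auxiliary polynomial-time results of [3] on normal forms and equivalence.

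**Borrowed ideas.** From [3] we take the free monoid of patterns and the use of delayed ground output to check deleted input. We also take the observation that a short access path limits the number of checks that need delayed output. Lemma 5 is Choffrut's twinning argument, written in a group as in [5]. Viewing functions as terms is anti-unification [6]. Pumping to exhaust a bounded delay is familiar from delay games [7].

**Tools.** We use the finite Ramsey theorem for pairs and three classical facts.

- In a free group, $a^d=b^d$ with $d\ge1$ implies $a=b$.
- Tree languages definable in monadic second-order logic (MSO) are effectively regular [8].
- Equivalence of deterministic top-down tree transducers with regular look-ahead is decidable ([9]; see [10, Theorem 2]). This serves only to test the candidates. The appendix gives a short proof for completeness.

## 2. The theorem

Let $T_\Sigma$ and $T_\Delta$ be the sets of input and output trees. A *uniform-copying (uc) transducer* has finitely many states, including an initial state $q_0$. For each state $q$ and input symbol $f$ it has at most one rule
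$$q(f(x_1,\dots,x_k))\to r[x_j\leftarrow q_j(x_j)]_{j\in J}.$$
Here $J\subseteq\{1,\dots,k\}$, and $r$ is a term over $\Delta$ whose variables are exactly the $x_j$ with $j\in J$. The transducer is *linear* if no variable occurs twice in any $r$. Each state $q$ computes a partial function $[\![q]\!]$. There are three versions.

- A *plain* transducer realizes $[\![q_0]\!]$.
- A transducer *with inspection* realizes the restriction of $[\![q_0]\!]$ to the language of a deterministic top-down automaton.
- A transducer *with look-ahead* has a deterministic bottom-up automaton $h:T_\Sigma\to H$. The rule used at $f(t_1,\dots,t_k)$ may also depend on $h(t_1),\dots,h(t_k)$, and $[\![q_0]\!]$ is restricted to the accepted trees.

The axioms used in [3] can be absorbed into a fresh initial state.

**Theorem.** *Let $\mathcal C$ be one of the four classes of uc or linear transducers, plain or with inspection. Given a uc transducer $A$ with look-ahead, one can decide whether $A$ is equivalent to a transducer in $\mathcal C$, and construct one if so.*

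Transducers with inspection and deterministic bottom-up transducers are effectively special cases of $A$. For the latter, use the bottom-up states as look-ahead and a single top-down state. So the theorem contains all three results of [3] cited above.

**Conventions.** Let $A$ have state set $Q$ and realize $F:L\to T_\Delta$, with $L\neq\emptyset$. After refining $h$ and adding dummy rules, we may assume that no rule of $A$ is missing, that $L$ is the accepted language, and that $h$ is onto. Fix a *representative* tree in each look-ahead class.

A *context* $c$ is an input tree with one hole $x$. Put $F_c(t)=F(ct)$, with domain $c^{-1}L=\{t:ct\in L\}$. Let $\mathcal D$ be the family of nonempty sets $c^{-1}L$. These are unions of look-ahead classes, so $\mathcal D$ is finite and computable.

If $F$ is realizable in $\mathcal C$, then a deterministic top-down automaton accepts $L$, and each $D\in\mathcal D$ is the language of one of its states. Hence each nonempty set $\{(t_1,\dots,t_k):f(t_1,\dots,t_k)\in D\}$ is a product $D_1\times\dots\times D_k$, necessarily of members of $\mathcal D$. We test this condition on look-ahead classes and answer "no" if it fails. Otherwise we call $D\to f(D_1,\dots,D_k)$ a *transition*. The transitions form a deterministic top-down automaton for $L$.

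## 3. Cancellation

A *pattern* is a term over $\Delta$ in the single variable $x$, which occurs at least once. We write $pa$ for the result of substituting $a$ for $x$ in $p$. Patterns form a monoid with unit $x$.

We also regard functions $g:X\to T_\Delta$, with $X\ne\emptyset$, as terms. If all values of $g$ have the same root symbol $\delta$, write $g=\delta(g_1,\dots,g_n)$ and decompose the $g_i$ in turn. Otherwise $g$ is an *atom*, a new kind of leaf. Thus every function is, uniquely, a finite term over $\Delta$ and atoms. It is *nonconstant*, meaning that it takes at least two values, exactly when it contains an atom.

**Lemma 1.** *Let $p,q$ be patterns, let $r$ be a term over $\Delta$ with variables $x_j$ ($j\in J$), and let $a,b,a_j$ be terms over $\Delta$ and atoms.*

*(a) Suppose $pb=r[x_j\leftarrow a_j]$. Suppose also that no $a_j$ occurs in $p$, in $r$, or in $a_i$ for $i\ne j$, and that $b$ is not a proper subterm of any $a_j$. Then $r=pw$ and $b=w[x_j\leftarrow a_j]$, where $w$ is $b$ with every occurrence of each $a_j$ replaced by $x_j$.*

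*(b) Suppose $pb=qa$, and neither $a$ nor $b$ occurs in $p$ or $q$. Then there is a pattern $w$ such that either $q=pw$ and $b=wa$, or $p=qw$ and $a=wb$. The alternative and $w$ depend only on $a$ and $b$.*

*Proof.* (a) The occurrences of the $a_j$ are pairwise disjoint. On the right they are exactly the substituted copies. On the left each lies inside a copy of $b$. Replace each occurrence of $a_j$ by $x_j$ on both sides.

(b) Apply (a) with the smaller of $a,b$ as the only $a_j$. ∎

Applying (b) to patterns $a,b$, with their $x$ treated as an atom, shows that factorization into irreducible patterns is unique. So the patterns form a free monoid, which embeds in a free group. Write $|p|$ for the number of irreducible factors of $p$.

Let $M$ be the monoid of all patterns if $\mathcal C$ is a uc class, and of the patterns with exactly one $x$ if $\mathcal C$ is a linear class. In both cases, $pq\in M$ if and only if $p,q\in M$.

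A *tail* of a nonconstant function $g$ is a function $g'$ with $g=pg'$ for some $p\in M$. By Lemma 1(b), **of any two tails of $g$, the smaller is a tail of the larger.**

## 4. Transducers as sets of functions

A plain transducer can verify that an input subtree lies in $D$ only by producing output from it. For example, it can check that the leftmost leaf has a given label by walking there and then emitting a fixed tree. The following two notions, defined together, describe this.

- A term *covers* a family $(D_j)_{j\in I}$ if it has ground subterms $T_j$ at pairwise disjoint positions, one for each $j\in I$ with $D_j\ne T_\Sigma$, such that $T_j$ checks $D_j$.
- *Checks* is the largest relation between $T_\Delta$ and $\mathcal D$ such that, whenever $T$ checks $D$ and $D\to f(D_1,\dots,D_k)$ is a transition, $T$ covers $(D_1,\dots,D_k)$.

If $\mathcal C$ allows inspection, we instead declare that every term covers every family. In both cases, a term still covers a family after we substitute terms for its variables or put a pattern on top of it. We consider only families in $\mathcal D$ whose length is at most the maximal input rank.

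**Lemma 2.** *One can compute a morphism $\tau$ from the patterns to a finite monoid $\Theta$ such that, if $\tau(p)=\tau(p')$, then $pr$ and $p'r$ cover the same families for every term $r$.*

*Proof.* With inspection, take $\Theta$ trivial. Otherwise, covering a given family is MSO-definable. For each $D$, guess a set of nodes with ground subterms that are claimed to check $D$. Require the defining condition of "checks" at each guessed node, and that of "covers" at the root.

So one deterministic bottom-up automaton, reading all variables as the same leaf, determines which families a term covers. Let $\tau(p)$ be the map that $p$ induces on its states. ∎

A *system* is a possibly infinite set $S$ of nonconstant functions with domains in $\mathcal D$ that has the following property. For each $g:D\to T_\Delta$ in $S$ and each transition $D\to f(D_1,\dots,D_k)$, there is a *rule*
$$g(f(t_1,\dots,t_k))=r[x_j\leftarrow g_j(t_j)]_{j\in J}\qquad(t_1\in D_1,\dots,t_k\in D_k)\tag{1}$$
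such that:

- each *successor* $g_j$ lies in $S$ and has domain $D_j$;
- $r$ has exactly the variables $x_j$, $j\in J$, each occurring once if $\mathcal C$ is linear;
- $r$ covers $(D_j)_{j\notin J}$.

Since the $g_j$ are nonconstant, $J$ is exactly the set of arguments on which the left side of (1) depends.

**Lemma 3.** *A nonconstant $F$ is realizable in $\mathcal C$ if and only if it belongs to a finite system. A constant $F$ with value $T$ is realizable if and only if $\mathcal C$ allows inspection or $T$ checks $L$.*

*Proof.* Let $N\in\mathcal C$ realize $F$. Consider the finitely many functions $[\![q]\!]|_D$, where $q$ is a state of $N$ and $D\in\mathcal D$ equals the domain of $[\![q]\!]$ (plain case) or is contained in it (with inspection). They include $F$. The rules of $N$ give equations (1) among them, and in the plain case $D_j=T_\Sigma$ for every deleted argument.

Constant functions call only constant functions, so in the plain case their values check their domains. Replacing calls to constant functions by their values therefore makes the nonconstant functions a system.

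Conversely, take the members of a finite system as states, with the rules (1). With inspection, restrict the result to $L$.

In the plain case, add a state $(T,D)$ whenever $T$ checks $D$ and is a ground subterm of one of the terms $r$. This state is meant to compute the constant $T$ on $D$. Give it the right-hand side $T$ for each transition from $D$. Then, in all right-hand sides, replace the covering subterms $T_j$ by calls $(T_j,D_j)(x_j)$. By induction on the input, every state computes its intended function, with exactly the intended domain.

For a constant $F$, start from $(T,L)$, or simply output $T$ if inspection is allowed. ∎

Let $W$ be the union of all systems. It is itself a system, and we never need to compute it. We use two properties.

**(W1)** *If $g\in W$ and $p\in M$, then $pg\in W$.* Indeed, put $p$ on top of each rule of $g$.

**(W2)** *If $F$ belongs to a system $S$, then every nonconstant $F_c$ has a tail in $S$, and hence lies in $W$.* Indeed, apply the rules along the path to the hole, and evaluate the calls on side trees. No rule deletes the hole, because $F_c$ is nonconstant.

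For $g\in W$, let $\mu(g)$ be its smallest tail in $W$. Since tails are comparable, **two functions with a common tail in $W$ have the same $\mu$.**

The next lemma is the key to removing inspection. Think of $u$ and $p$ as output that has been held back. If $u$ suffices, then held-back output is needed at most $|u|$ times. If $p$ also suffices, then each of these times one pattern that behaves like $p$ is enough.

**Lemma 4.** *Let $u,p,p_1,\dots,p_m\in M$, with $|u|\le m$ and $\tau(p_i)=\tau(p)$ for all $i$. If $ug\in W$ and $pg\in W$, then $p_1\cdots p_m\,g\in W$.*

*Proof.* Let $V$ be the set of all functions $p_1\cdots p_m\,g$ arising from such data, for any $m$. We show that $V\cup W$ is a system. If $u=x$, then $g\in W$ and (W1) applies. So assume $m\ge|u|\ge1$.

Fix a transition $D\to f(D_1,\dots,D_k)$ from the domain of $g$. Let $G(t_1,\dots,t_k)=g(f(t_1,\dots,t_k))$. The rule of $pg$ is an equation
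$$pG=r[x_j\leftarrow g_j]_{j\in J}$$
between functions on $D_1\times\dots\times D_k$. Here $J$ is the set of arguments on which $G$ depends. Below, "covers" means "covers $(D_j)_{j\notin J}$".

*Case 1: $G$ is not a proper subterm of any $g_j$.* The $g_j$ are nonconstant and depend on different arguments, so Lemma 1(a) applies. It gives $r=pw$ and $G=w[x_j\leftarrow g_j]$. Since $pw$ covers, so does $p_mw$, and hence so does $p_1\cdots p_mw$. Use this last term, with the same successors $g_j$.

*Case 2: $G$ is a proper subterm of some $g_i$.* Then $G$ depends only on $t_i$, so $J=\{i\}$. Regard $G$ as a function on $D_i$ and $r$ as a pattern. By (W1), $pG=rg_i\in W$. By Lemma 1(b), $r$ is a prefix of $p$. So $p$ covers, and therefore $p_1$ covers.

The rule of $ug$ has the form $uG=r'g'$, where $g'\in W$ and $r'\in M$ covers.

- Suppose $r'=x$. Then $x$ covers and $uG\in W$. Use the term $x$, with successor $p_1\cdots p_mG\in V$.
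- Suppose $r'\ne x$. By Lemma 1(b), either $g'$ is a tail of $G$, so that $G\in W$, or $u=r'u'$ and $g'=u'G$. In both cases $u'G\in W$ for some $u'\in M$ with $|u'|\le m-1$. Use the term $p_1$, with successor $p_2\cdots p_mG\in V$. ∎

## 5. Pumping

In this section, assume that $F$ is nonconstant and is realized by some $N\in\mathcal C$. The constants $K$, $m$ and $B$ defined below are computed from $A$ and $\mathcal C$ alone.

Let $\Gamma$ be the finite set of contexts $f(t_1,\dots,x,\dots,t_k)$ whose side trees are representatives. Consider $c=a_1\cdots a_n\in\Gamma^*$ and a tree $t$. For $0\le i\le n$, *position $i$* is the root of the subtree $a_{i+1}\cdots a_nt$ of $ct$. Its *mark* consists of its look-ahead class and the state in which $A$ visits it, or $\bot$ if it is not visited. This state is unique because $A$ is uniform-copying.

If position $i\ge1$ is visited, let $o_i(t)$ be the pattern that $A$ emits on $a_i$. This is the right-hand side used at position $i-1$, with the calls on side trees evaluated and the calls on position $i$ replaced by $x$. If position $i$ is not visited, put $o_i(t)=x$. For $t\in c^{-1}L$,
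$$F(ct)=o_1(t)\cdots o_n(t)\,e_t,\tag{2}$$
where $e_t$ is the tree that $A$ outputs from the last visited position.

The marks and the $o_i(t)$ depend on $t$ only through $h(t)$. The *profile* of a position is the map from $h(t)$ to its mark. There are at most
$$K=\bigl(|H|(|Q|+1)\bigr)^{|H|}$$
profiles. The patterns $o_i(t)$ come from a finite computable set. Let $\lambda\ge1$ bound their lengths, and put $m=\lambda K$.

A *loop* is a nonempty factor of $c$ between two positions with the same profile. Deleting or repeating a loop leaves the marks, and hence the rules used, unchanged. So it preserves $c^{-1}L$ and $e_t$, and it merely deletes or repeats the corresponding factors in (2).

**Lemma 5.** *Let $c=c_0\ell c_1$, where $\ell$ is a loop. For $t\in c^{-1}L$, let $u_t$ and $s_t$ be the products of the $o_i(t)$ along $c_0$ and along $\ell$.*

*(a) The free group element $u_ts_tu_t^{-1}$ does not depend on $t$.*

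*(b) Either all $s_t$ equal $x$, or none does. In the latter case $u_t,s_t\in M$, and the $u_t$ are prefixes of one infinite word.*

*Proof.* The state in which $N$ reaches the hole of $c_0\ell^n$ (or $\bot$) is independent of $t$ and ultimately periodic in $n$. Compute $F(c_0\ell^{i+dn}c_1t)$ with both $A$ and $N$, for a suitable threshold $i$ and period $d\ge1$. This gives $p,z\in M$, independent of $t$, and trees $y_t,y'_t$ such that
$$u_t\,s_t^{dn}\,y_t=p\,z^n\,y'_t\qquad\text{for all }n\ge0.$$
(If $N$ deletes the hole, take $p=z=x$.) Comparing sizes shows that $s_t=x$ if and only if $z=x$. So assume $z\ne x$.

Fix $t$ and $j\ge1$. For large $n$, the trees $a=s_t^{dn}y_t$ and $b=z^ny'_t$ are too big to occur in the four patterns of the equations
$$u_t\,a=p\,b,\qquad (u_ts_t^{dj})\,a=(pz^j)\,b.$$
By Lemma 1(b), one of $u_ts_t^{dj}$ and $pz^j$ is a prefix of the other. Since the same $w$ serves in both equations,
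$$p^{-1}u_t=(pz^j)^{-1}u_ts_t^{dj}.$$

For $j=1$ this says $(u_ts_tu_t^{-1})^d=pzp^{-1}$, so (a) follows from uniqueness of roots. Letting $j$ grow gives $u_ts_t^\omega=pz^\omega$. All letters of this word lie in $M$, which proves (b). ∎

Colour each pair $i<j$ of positions by the profile of $i$, the profile of $j$, and the map
$$h(t)\mapsto\tau\bigl(o_{i+1}(t)\cdots o_j(t)\bigr).$$
There are at most $K^2|\Theta|^{|H|}$ colours. Ramsey's theorem gives a computable $B$ such that every $c\in\Gamma^*$ of length at least $B$ has $m+2$ positions whose pairs all have the same colour.

**Lemma 6.** *If $c\in\Gamma^*$ has length at least $B$ and $F_c$ is nonconstant, then there is a shorter $c'\in\Gamma^*$ such that $F_{c'}$ is nonconstant and $\mu(F_{c'})=\mu(F_c)$.*

*Proof.* Cut $c$ at these $m+2\ge3$ positions:
$$c=c_0\,\ell_0\ell_1\cdots\ell_m\,c_1.$$
The positions have the same profile, so each $\ell_i$ is a loop. Let $c'$ be $c$ with $\ell_0$ deleted.

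For $t\in c^{-1}L$, group (2) accordingly as $F(ct)=u_t\,s_{t,0}\cdots s_{t,m}\,y_t$. If all $s_{t,0}$ equal $x$, then $F_{c'}=F_c$ and we are done.

Otherwise, choose $t_0$ so that $u=u_{t_0}$ is shortest, and put $s_i=s_{t_0,i}$. Apply Lemma 5 to the contexts $c_0\ell_ic_1$. Part (b) gives $u,s_i\in M$ and $s_0\ne x$, and $u_t=uv_t$ for some patterns $v_t$. Part (a) then gives $v_ts_{t,i}=s_iv_t$. Define $g(t)=v_ty_t$. Moving $v_t$ to the right yields
$$F_c=u\,s_0s_1\cdots s_m\,g,\qquad F_{c'}=u\,s_1\cdots s_m\,g,\qquad F_{c_0\ell_0^nc_1}=u\,s_0^n\,g.$$
So $g$ and all these functions are nonconstant. It suffices to show that the common tail $s_1\cdots s_m\,g$ of $F_c$ and $F_{c'}$ lies in $W$. We verify the hypotheses of Lemma 4.

*(i) $s_0^ng\in W$ for some $n\ge1$.* By Lemma 3, $F$ lies in a finite system $S$. By (W2), $us_0^ng$ has a tail in $S$. For large $n$, the tail $s_0^ng$ is larger than every member of $S$. It therefore has a tail in $S$ itself, and (W1) applies.

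*(ii) $\tau(s_i)=\tau(s_0^n)$ for all $i$.* By the colouring, all $\tau(s_i)$ equal $\tau(s_0s_1)$. So they are one and the same idempotent.

*(iii) $u'g\in W$ for some $u'\in M$ with $|u'|\le m$.* Delete loops inside $c_0$ until the remaining word $c'_0$ has length less than $K$. By Lemma 5(a), each deletion multiplies all the $u_t$ on the left by one common group element. Hence the product along $c'_0$ is $u'v_t$, where $u'$ is the product for $t_0$. We have $|u'|\le\lambda K=m$, and $u'\in M$ by Lemma 5(b) applied to $c'_0\ell_0c_1$. Finally, $u'g=F_{c'_0c_1}\in W$ by (W2).

Lemma 4, applied to $u'$ and $p=s_0^n$, gives $s_1\cdots s_m\,g\in W$. ∎

## 6. Proof of the theorem

Let $\Gamma^{<B}$ be the set of words over $\Gamma$ of length less than $B$. Let $E$ be the largest size of a defined value $F(c\,f(t_1,\dots,t_k))$, where $c\in\Gamma^{<B}$, $f\in\Sigma$, and the $t_j$ are representatives. Both $\Gamma^{<B}$ and $E$ are computable.

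Suppose that $F$ is nonconstant and realizable in $\mathcal C$. Put
$$S^*=\{F\}\cup\{\mu(F_c): c\in\Gamma^*,\ F_c\text{ nonconstant}\}.$$
By Lemma 6, the words $c\in\Gamma^{<B}$ already give all of $S^*$.

We claim that $S^*$ is a system. Each $g\in S^*$ lies in $W$ and is a tail of $F_c$ for some $c\in\Gamma^{<B}$. Take a rule (1) of $g$ in $W$, and choose representatives $t_i\in D_i$.

For $j\in J$, let $a\in\Gamma$ be $f(t_1,\dots,t_k)$ with $t_j$ replaced by the hole. Then $g_j\in W$ is a tail of $F_{ca}$, so $g_j=p_j\,\mu(F_{ca})$ for some $p_j\in M$. Replace $x_j$ by $p_jx_j$ in $r$, and $g_j$ by $\mu(F_{ca})$. This preserves covering and, where required, linearity. It puts all successors in $S^*$, which proves the claim.

The new term is no larger than $g(f(t_1,\dots,t_k))$, which is a subtree of $F(c\,f(t_1,\dots,t_k))$. So it has size at most $E$. The construction in Lemma 3 now gives a transducer in $\mathcal C$ for $F$ whose terms $r$ have size at most $E$, and which has at most
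$$1+|\Gamma^{<B}|+|\mathcal D|\cdot\#\{T\in T_\Delta:\operatorname{size}(T)\le E\}$$
states. Its inspection automaton, if it has one, is the automaton on $\mathcal D$ from Section 2. The same construction meets these bounds when $F$ is constant and realizable.

Up to renaming states, there are finitely many such transducers. Test each for equivalence with $A$. Return one that passes, and answer "no" if none does. ∎

## Appendix: the equivalence test

Give the two transducers a common look-ahead automaton, normalized as in Section 2, and compare their domains. An *equation* is a pair of terms over $\Delta$ with states as additional leaves. It holds at $t$ if its sides agree when each $q$ is replaced by $[\![q]\!](t)$. We must decide whether the equation between the two initial states holds on a given look-ahead class $\eta$.

Let $X^n_\eta$ be the finite set of trees of height at most $n$ in $\eta$, with $n$ large enough that none of these sets is empty. As in Section 3, the restrictions of the $[\![q]\!]$ to $X^n_\eta$ form a tuple of terms $\Phi^n_\eta$, taken up to renaming atoms. This tuple determines which equations hold on $X^n_\eta$. It is a substitution instance of $\Phi^{n+1}_\eta$, and a tuple has only finitely many generalizations. So we can find $n$ with $\Phi^n_\eta=\Phi^{n+1}_\eta$ for all $\eta$.

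We show by induction on $n'\ge n$, for all $\eta$ at once, that an equation valid on $X^n_\eta$ is valid on $X^{n'}_\eta$. Such an equation holds on $X^{n+1}_\eta$, hence on each set $f(X^n_{\eta_1},\dots,X^n_{\eta_k})$ contained in $\eta$. With all arguments but one fixed, it becomes an equation in the remaining argument. The induction hypothesis therefore lets us enlarge the argument sets to $X^{n'}_{\eta_j}$, one at a time. This gives validity on $X^{n'+1}_\eta$.

So it suffices to test the equation on the finite set $X^n_\eta$. ∎
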